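\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\need}{\mathrm{need}}
\newcommand{\ack}{\textsc{Ackermann}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}}

\title[Boundedly-ambiguous VASS accepting by configuration]{Language Inclusion for Boundedly-Ambiguous Vector Addition Systems Accepting by Configuration is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Vector Addition Systems with States (VASS) that have at most $k$ accepting runs over each word. Czerwi\'nski and Hofman decided language inclusion for such systems under upward-closed acceptance conditions. They left open acceptance by a configuration, even for $k=1$. We show that inclusion is decidable for every semilinear acceptance condition, also in the presence of $\eps$-transitions. This follows from a stronger result: both the language of a $k$-ambiguous VASS and its complement are effectively recognised by unambiguous VASS. With $k$ given in the input, inclusion is \ack-complete in every fixed dimension. In unbounded dimension our upper bound is the Ackermann function applied twice. A linear number of accepting runs already makes the problem undecidable. The same proof shows that weakly unambiguous Parikh automata are closed under complement and union.
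\end{abstract}

\maketitle

\section{Introduction}

A Vector Addition System with States (VASS) is a finite automaton with counters that can be increased and decreased, but must stay nonnegative. There are two standard ways for it to accept a word. A run may be required to end in an accepting state, or more generally in an upward-closed set of configurations. Alternatively, it may be required to end in one particular configuration. The second mode is the more expressive one. Its emptiness problem is the reachability problem, which is decidable~\cite{May81} and \ack-complete~\cite{LS19,CO21,Ler21}. Language equivalence is undecidable in both modes~\cite{AK76,HMT13}, whereas for deterministic systems it reduces to reachability~\cite{AK76}.

Between determinism and full nondeterminism lie the \emph{$k$-ambiguous} systems, which have at most $k$ accepting runs over each word. For $k=1$ they are called \emph{unambiguous}. In the first mode of acceptance they are by now well understood. Czerwi\'nski, Figueira and Hofman~\cite{CFH20} proved that universality of unambiguous VASS is \textsc{ExpSpace}-complete. Czerwi\'nski and Hofman~\cite{CH25} showed that the complement of a $k$-ambiguous language is recognised by a VASS with a downward-closed acceptance condition, and deduced that inclusion and equivalence are \ack-complete. Czerwi\'nski and Orlikowski~\cite{CO25} proved that the expressive power grows strictly with $k$ and that regularity is decidable.

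For acceptance by configuration, both complementation and equivalence were left open in~\cite[Section~6]{CH25}, already for unambiguous VASS. To our knowledge they have remained open. The closest positive results concern Parikh automata, whose counters are inspected only at the end of the run. Cadilhac, Finkel and McKenzie~\cite{CFM13} complemented those whose underlying finite automaton is unambiguous. Bostan, Carayol, Koechlin and Nicaud~\cite{BCKN20} decided inclusion for those with at most one accepting run per word, which they call \emph{weakly unambiguous}. Their method uses holonomic series and does not produce a complement.

The difficulty is visible in the language $\{uav \mid u,v\in\{a,b\}^*,\ |u|=|v|\}$. An unambiguous VASS accepts it by counting up, guessing the middle letter and counting down to zero. There are linearly many guesses, and only the final zero test tells them apart. The method of~\cite{CH25} is to refine the finite control until boundedly many guesses are left, and then to follow all of them. Here one has to refute unboundedly many guesses at once.

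\para{Our contribution}
We answer both questions positively. In this paper a VASS may have $\eps$-transitions and any semilinear set of final configurations. This covers single configurations as well as upward- and downward-closed sets. We first record, by simple reductions, what cannot be hoped for.

\begin{thm}\label{thm:lower}
The language universality problem is
\begin{enumerate}
\item[(a)] \ack-hard for unambiguous VASS;
\item[(b)] \ack-hard for $k$-ambiguous $1$-VASS, when $k$ is part of the input;
\item[(c)] undecidable for $1$-VASS with at most $2n+3$ accepting runs over each word of length $n$.
\end{enumerate}
\end{thm}

The main result of the paper is the following.

\begin{thm}\label{thm:main}
Given $k\in\N$ and a $k$-ambiguous VASS $V$ over $\Sigma$, one can construct two unambiguous VASS, each accepting by a single configuration, which recognise $L(V)$ and $\Sigma^*\setminus L(V)$.
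\end{thm}

Thus the ambiguity hierarchy collapses, in contrast to the case of acceptance by states, and the complement stays within the class. Inclusion then reduces to reachability. Below, $F_i$ are the fast-growing functions and $F_\omega$ is the Ackermann function.

\begin{thm}\label{thm:inclusion}
Given a VASS $V_1$, a number $k$ and a $k$-ambiguous $d$-VASS $V_2$, it is decidable whether $L(V_1)\subseteq L(V_2)$. The running time is at most
\[
F_\omega\bigl(p\bigl(|V_1|+k+F_{O(d)}(|V_2|)\bigr)\bigr)
\]
for a fixed primitive recursive function $p$.
\end{thm}

For fixed $d$ this matches Theorem~\ref{thm:lower}(b).

\begin{cor}\label{cor:fixed}
For each fixed $d\geq1$, universality, equivalence and inclusion are \ack-complete for $k$-ambiguous $d$-VASS, where $k$ is part of the input.
\end{cor}

In unbounded dimension we do not close the gap between one and two applications of $F_\omega$. In particular, for upward-closed acceptance the time bounds of~\cite{CH25} are better than ours. Two further consequences concern languages. The first extends the regularity theorem of~\cite{CO25}, and the second strengthens the results on Parikh automata mentioned above.

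\begin{cor}\label{cor:boolean}
The languages of unambiguous VASS are effectively closed under all Boolean operations. It is decidable whether the language of a given $k$-ambiguous VASS is regular.
\end{cor}

\begin{cor}\label{cor:parikh}
The language of a $k$-ambiguous Parikh automaton and its complement are effectively recognised by weakly unambiguous Parikh automata. In particular, weakly unambiguous Parikh automata are closed under complement and union.
\end{cor}

The proof of Theorem~\ref{thm:main} has three steps. First, we describe each accepting run by a bounded set of positions in the word, called a \emph{witness}. Whether a set is a witness depends only on some counter values computed from the factors between its positions.

Second, we consider tuples of windows in the word in which a witness could be created by rewriting the windows without changing these values. Rewritings in disjoint windows do not interfere, so $k+1$ disjoint tuples would yield $k+1$ accepting runs over one word. The property ``a witness could be created'' is an instance of reachability. We enlarge it to a semilinear property that still admits no $k+1$ disjoint tuples, using Leroux's construction of invariants~\cite{Ler11}. Separators were also used in~\cite{CH25}, where they were regular languages.

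Third, a family of tuples of intervals with no $k+1$ disjoint members can be pierced by boundedly many points. This is a theorem of Gy\'arf\'as and Lehel~\cite{GL70}; see~\cite{Alo98} for sharper bounds. We prove a version in which the points are canonical and an unambiguous VASS can verify them. Iterating it gives boundedly many points that contain every witness, and then only boundedly many guesses are left to check.

\para{Organisation of the paper}
Section~\ref{sec:prelim} fixes the notation and states the known results that we use. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:profiles} introduces witnesses and a small toolbox for building unambiguous VASS. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its consequences. Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\para{Basic notions}
We write $[a,b]$ for $\{a,\dots,b\}$. The \emph{points} of a word $w$ are the numbers $0,\dots,|w|$, seen as the gaps around its letters. By $w(a,b)$ we denote the factor between the points $a$ and $b$; it is empty if $a\geq b$.

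A \emph{linear set} is a set $b+\N(G)$, where $b\in\N^D$ and $\N(G)$ is the monoid generated by a finite set $G\subseteq\N^D$ of \emph{periods}. A \emph{semilinear set} is a finite union of linear sets. These are exactly the sets definable in Presburger arithmetic~\cite{GS66}. Each of them is a disjoint union of linear sets with linearly independent periods~\cite{ES69,Ito69}. All these conversions take elementary time; see~\cite{ChH16}.

The \emph{dimension} $\dim X$ of a nonempty $X\subseteq\N^D$ is the least $r$ such that finitely many affine subspaces of $\Q^D$ of dimension at most $r$ cover $X$. We put $\dim\emptyset=-1$. The dimension of a linear set equals that of the span of its periods.

\para{Vector Addition Systems with States}
A \emph{$d$-VASS} is a tuple $V=(\Sigma,Q,T,c_I,F)$ with a finite alphabet $\Sigma$, finitely many states $Q$ and finitely many transitions $T\subseteq Q\times(\Sigma\cup\{\eps\})\times\Z^d\times Q$. Configurations are pairs $q(v)$ with $q\in Q$ and $v\in\N^d$. The configuration $c_I$ is initial, and $F$ is a set of final configurations which is semilinear for each state. If $|F|=1$ then $V$ is a \emph{singleton-VASS}.

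A \emph{path} $\pi$ is a sequence of consecutive transitions. Its \emph{label} is the concatenation of their letters, and its effect $\eff(\pi)$ is the sum of their vectors. It can be \emph{fired} from $v$ if $v+\eff(\pi')\in\N^d$ for every prefix $\pi'$ of $\pi$. The least such $v$ is denoted $\need(\pi)$. A \emph{run} is a path that can be fired from $c_I$. It is \emph{accepting} if it ends in $F$, and $L(V)$ is the set of labels of accepting runs. The VASS is \emph{$k$-ambiguous} if no word labels more than $k$ accepting runs.

A \emph{Parikh automaton} is a VASS without $\eps$-transitions in which all effects are nonnegative. Weak unambiguity in the sense of~\cite{BCKN20} is then just unambiguity.

\begin{lem}\label{lem:singleton}
A $d$-VASS can be turned in elementary time into a singleton-VASS of dimension $d$ with the same number of accepting runs over each word.
\end{lem}

\begin{proof}
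For each state $q$, write the set of final vectors as a disjoint union of linear sets with independent periods. For each of these sets, add an $\eps$-transition from $q$ that subtracts the base. Continue with a chain of new states, each with an $\eps$-loop subtracting one period. The chain leads to a new state $q_F$, and the only final configuration is $q_F(0^d)$. Every old accepting run extends in exactly one way.
\end{proof}

\para{Complexity}
Let $F_0(n)=n+1$, let $F_{i+1}(n)$ be the $(n+1)$-fold iterate of $F_i$ applied to $n$, and let $F_\omega(n)=F_{n+1}(n)$. The class \ack{} consists of the problems solvable in time $F_\omega(p(n))$ for some primitive recursive $p$~\cite{Sch16}. For $d\geq1$ we write $F_{O(d)}(n)$ for $F_{cd}(n+c)$, where $c$ is an absolute constant. Emptiness of a $d$-VASS of size $n$ is decidable in time $F_{O(d)}(n)$~\cite{LS19}.

\para{Regular approximation of runs}
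We use the following result of Czerwi\'nski, Hofman and Zetzsche. It is \cite[Theorem~3.1]{CHZ18}, applied to the language of accepting runs and to the factor-inclusion predicate of that paper. The language $R$ is read off the KLM decomposition, for which the time bound is due to Leroux and Schmitz~\cite{LS19}.

\begin{thm}[\cite{CHZ18,LS19}]\label{thm:klm}
For a singleton-VASS $V$ of dimension $d$ with transitions $T$, one can compute in time $F_{O(d)}(|V|)$ a regular language $R\subseteq T^*$ that contains all accepting runs and has the following property. If every power of $z\in T^*$ is a factor of a word in $R$, then $z$ is a factor of an accepting run.
\end{thm}

\para{VASS sets}
A set $X\subseteq\N^D$ is a \emph{VASS set} if there are a VASS of some dimension $d\geq D$ and a state $q$ such that $X$ consists of those $x$ for which some run ends in $q(x,0^{d-D})$. Semilinear subsets of $\N^D$ are VASS sets with $d=D$. VASS sets are effectively closed under union, product, intersection and projection: run the systems one after another on disjoint counters, and compare counters by decreasing them together. In these constructions the number of counters depends only on the numbers of counters of the arguments, and it does so linearly.

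The next theorem is the approximation theorem of Guttenberg, Czerwi\'nski and Lasota, for systems without zero tests and with hybridlinear sets split into linear ones.

\begin{thm}[\cite{GCL25}]\label{thm:approx}
For a VASS set $X$ given by a $d$-VASS of size $n$, one can compute in time $F_{O(d)}(n)$ finitely many linear sets that cover $X$, such that each of them, say $L=b+\N(G)$, has the following property. If $x\in L$ and $v$ is a combination of all the vectors of $G$ with positive integer coefficients, then $x+tv\in X$ for all sufficiently large $t\in\N$.
\end{thm}

We write $\widehat X$ for the union of these linear sets. The next two lemmas follow Leroux's proof that inductive semilinear invariants exist~\cite{Ler11}. We include the proofs because we need them for an arbitrary preorder and with a time bound.

\begin{lem}\label{lem:dimension}
If $X$ and $Y$ are disjoint VASS sets contained in a nonempty set $U$, then $\dim(\widehat X\cap\widehat Y)<\dim U$.
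\end{lem}

\begin{proof}
Cover $U$ by finitely many affine subspaces of dimension at most $r=\dim U$. Let $L=b+\N(G)$ be one of the linear sets forming $\widehat X$, and let $x\in L$. For $v$ as in Theorem~\ref{thm:approx}, one of the subspaces contains $x+tv$ for two values of $t$, so it contains $x$. Hence $\dim L\leq r$. The same holds for each linear set $L'=b'+\N(G')$ forming $\widehat Y$.

Suppose that $\dim(L\cap L')=r$. Being semilinear, $L\cap L'$ contains a linear set $x+\N(H)$ of dimension $r$. Every vector of $H$ lies in the cone of $G$ and in the cone of $G'$, so $G$, $G'$ and $H$ span the same space. The sum of the vectors of $H$ is therefore in the relative interior of both cones. Thus some multiple $v$ of it is a positive integer combination of all of $G$, and also of all of $G'$. Then $x+tv\in X\cap Y$ for large $t$, a contradiction.
\end{proof}

\begin{lem}\label{lem:separator}
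Let $\preceq$ be a preorder on $\N^D$ which is a VASS set. Let $X,Y\subseteq\N^D$ be disjoint VASS sets, with $X$ upward-closed with respect to $\preceq$. Using at most $2(D+1)$ applications of Theorem~\ref{thm:approx}, one can compute a semilinear set that is upward-closed with respect to $\preceq$, contains $X$ and is disjoint from $Y$.
\end{lem}

\begin{proof}
We maintain a partition of $\N^D$ into semilinear sets $A,U,B$ such that
\begin{equation}\label{eq:inv}
\text{there are no $x\in X\cup A$ and $y\in Y\cup B$ with $x\preceq y$.}
\end{equation}
This holds initially, with $U=\N^D$. While $U$ is nonempty we perform two moves. First, let $X'$ be the set of elements of $U$ that are above some element of $X\cup A$, and move $U\setminus\widehat{X'}$ to $B$. Second, with the updated $U$ and $B$, let $Y'$ be the set of elements of $U$ that are below some element of $Y\cup B$, and move $U\setminus\widehat{Y'}$ to $A$.

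Both $X'$ and $Y'$ are VASS sets, and both moves preserve~\eqref{eq:inv}. By~\eqref{eq:inv} after the first move and by transitivity, $X'$ and $Y'$ are disjoint. The new $U$ is contained in $\widehat{X'}\cap\widehat{Y'}$, so its dimension has dropped by Lemma~\ref{lem:dimension}. After at most $D+1$ iterations $U$ is empty. Then~\eqref{eq:inv} and reflexivity show that $A$ is as required.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each case we build a VASS that reads sequences of transitions of a counter system $U$ and accepts those that are not accepting runs of $U$. It is universal if and only if $U$ has no accepting run.

For (a) and (b), let $U$ be a $d$-VASS from $q_I(0^d)$ to $q_F(0^d)$ in which each transition changes at most one counter, by $\pm1$. Emptiness of such systems is \ack-hard~\cite{CO21,Ler21}. Below, a \emph{sink} is a state that reads the rest of the input without changing the counters.

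(a) We simulate $U$, and accept at the end if its configuration is not final. On a transition that does not start in the current state we move to a sink that always accepts. On a transition that decreases counter $i$ we may, instead of firing it, move to a sink that accepts when counter $i$ is zero. Such a move leads to acceptance only when the simulation is blocked, so the VASS is unambiguous.

(b) For each $i$, let $V_i$ be the $1$-VASS that tracks only counter $i$ and accepts at the end if it is positive. On a decrement of this counter, $V_i$ may instead move to a sink that accepts with zero. As in (a), $V_i$ is unambiguous. Take the union of $V_1,\dots,V_d$ and of a deterministic finite automaton for the words that are not paths from $q_I$ to $q_F$. This is a $(d+1)$-ambiguous $1$-VASS.

(c) Let $U$ be a two-counter machine with zero tests that accepts with empty counters. Proceed as in (b), but on a zero test of counter $i$ also allow $V_i$ to move to a sink that accepts with a positive value. Each of $V_1,V_2$ has at most $n+1$ runs over a word of length $n$, and the finite automaton adds one more.
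\end{proof}

\section{Profiles and witnesses}\label{sec:profiles}

In this section we replace runs by sets of points. The information that we keep about a factor is a vector of numbers. A \emph{profile map} is a function $\alpha\colon\Sigma^*\to\N^D$ given together with the following data.
\begin{enumerate}
\item[(P1)] A Presburger-definable operation $\odot$ on $\N^D$ such that $\alpha(uv)=\alpha(u)\odot\alpha(v)$ for all words $u,v$. Moreover, some coordinates of $\alpha(u)$ count the occurrences of each letter in $u$.
\item[(P2)] A VASS $C$ with $D$ \emph{output counters}, some \emph{work counters} and a distinguished state. Over each word $u$, exactly one run of $C$ ends in the distinguished state with all work counters zero. This run ends with $\alpha(u)$ in the output counters.
\end{enumerate}
We call $\alpha(u)$ the \emph{profile} of $u$. By (P2), the set $\alpha(\Sigma^*)$ is a VASS set.

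A \emph{test} is a property of a word $w$ and points $i_1,\dots,i_r$ that is expressed by a Presburger formula in the profiles of the factors $w(a,b)$, for $a,b\in\{0,i_1,\dots,i_r,|w|\}$. Profiles determine lengths, so tests can compare points and do arithmetic on them. By (P1), once the order of the points is known, a test depends only on the profiles of the $r+1$ consecutive factors into which they cut the word.

\begin{lem}\label{lem:witness}
For a $k$-ambiguous VASS $V$ one can compute a profile map, a number $m$ and tests $\varphi_0,\dots,\varphi_m$ with the following property. Call a set $\{i_1<\dots<i_r\}\subseteq[1,|w|-1]$ with $r\leq m$ a \emph{witness} of $w$ if $\varphi_r(w,i_1,\dots,i_r)$ holds. Then every word in $L(V)$ has at least one and at most $k$ witnesses, and other words have none.
\end{lem}

\subsection{Proof of Lemma~\ref{lem:witness}}
We refine the states of $V$ so that, inside a strongly connected component, a path is determined by its label and its ends. A witness then lists the points at which the run changes component. The cycle argument below is a counter version of the criterion for polynomial ambiguity of finite automata~\cite{WS91}.

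By Lemma~\ref{lem:singleton} we may assume that $V$ is a singleton-VASS. Take $R$ from Theorem~\ref{thm:klm}. Let $W$ be the product of $V$ with a deterministic automaton for $R$, restricted to the states that lie on a path from the initial state to a final one. The accepting runs of $W$ correspond bijectively to those of $V$. A path of $W$ is determined by its first state and its projection to $V$.

\para{Commuting cycles}
We claim that if $c_1,c_2$ are cycles of $W$ on the same state and their labels commute, then $c_1c_2=c_2c_1$.

Suppose not, and let $x$ and $y$ be the projections of $c_1c_2$ and $c_2c_1$ to $V$. They are different cycles with the same length, label and effect $\delta$. Every power of $z=yx^ky$ is a factor of a word in $R$, so $z$ is a factor of an accepting run of $V$. In this run the $k+2$ blocks of $z$ start with counter values $v+i\delta$, for some $v$ and $i=0,\dots,k+1$. The cycle $y$ can be fired for $i=0$ and for $i=k+1$, hence for every $i$ in between. Replacing any one of the $k$ blocks $x$ by $y$ therefore gives another accepting run with the same label. Together with the original one we get $k+1$ runs, a contradiction.

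\para{Components}
Call a strongly connected component of $W$ \emph{silent} if it contains a nonempty cycle with empty label, and \emph{reading} otherwise. Recall that two commuting words are powers of a common word, so one is a prefix of the other.

Let $c$ be a nonempty cycle with empty label on a state $p$. By the claim, every cycle on $p$ commutes with $c$, and so has empty label. Thus all cycles on $p$ commute with each other. It follows that a silent component is a single simple cycle of $\eps$-transitions.

In a reading component there is at most one path with a given label between two given states. Indeed, close two such paths by the same return path. The resulting cycles have equal labels, so they commute and one is a prefix of the other. The remainder is a cycle with empty label, hence it is empty.

\para{The profile map}
Let $p,q$ be states of the same reading component. If $u$ labels a path $\pi$ from $p$ to $q$, put
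\[
\alpha_{p,q}(u)=\bigl(1,\ \need(\pi),\ \need(\pi)+\eff(\pi)\bigr).
\]
Otherwise let $\alpha_{p,q}(u)$ be the zero vector. The profile $\alpha(u)$ consists of all these vectors and the letter counts of $u$.

For (P1), note that $uv$ labels a path from $p$ to $q$ exactly when, for some state $r$, the word $u$ labels a path $\pi_1$ from $p$ to $r$ and $v$ labels a path $\pi_2$ from $r$ to $q$. Every such $r$ gives the same path $\pi_1\pi_2$, so we may use the first one. Effects add up, and coordinatewise
\[
\need(\pi_1\pi_2)=\max\bigl(\need(\pi_1),\ \need(\pi_2)-\eff(\pi_1)\bigr).
\]
This defines $\odot$.

For (P2), it suffices to treat each pair $p,q$ and each counter of $W$ separately. The resulting systems can be run in parallel on disjoint counters, together with the letter counts. Before each letter, and at the end, they take their $\eps$-transitions one system after another in a fixed order, which adds no ambiguity.

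So fix $p,q$ and a counter. A deterministic finite automaton recognises the words that label no path from $p$ to $q$, and on them we output zeros. On the other words we follow the unique path. Let $e_0=0,e_1,\dots,e_\ell$ be the effects of its prefixes on our counter, and let $\mu=-\min_i e_i$. We have to output $\mu$ and $\mu+e_\ell$. We guess $\mu$ into an output counter by an $\eps$-loop, and along the way we guess the first index $t$ with $e_t=-\mu$. For $\mu=0$ we take $t=0$.

If $\mu>0$, the same loop loads $\mu-1$ into a work counter. This counter follows the first $t-1$ steps of the path, receives $1$ plus the effect of step $t$, and is not touched afterwards. It stays nonnegative and ends at zero exactly when $e_i>-\mu$ for $i<t$ and $e_t=-\mu$. A second output counter starts at zero and follows the steps after $t$. It stays nonnegative exactly when $e_i\geq e_t$ for $i>t$, and it ends with $e_\ell-e_t$. So only the correct guess survives, and it produces the right output.

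\para{The tests}
Write an accepting run of $W$ as $\pi_0t_1\pi_1\cdots t_h\pi_h$, where each $\pi_j$ stays in one component and each transition $t_j$ leaves a component. We call the $\pi_j$ and $t_j$ the \emph{parts} of the run. The borders between the labels of consecutive parts are points of the input word $w$. Those in $[1,|w|-1]$ form the \emph{cut set} of the run. It has at most $m$ elements, where $m$ is twice the number of states of $W$. We let the witnesses of $w$ be the cut sets of the accepting runs over $w$. Their number is then as required, and it remains to express them by tests.

A set $\{i_1<\dots<i_r\}$ is the cut set of a run exactly when the nonempty labels of its parts are, in order, the nonempty words among $w(0,i_1),\dots,w(i_r,|w|)$. The test $\varphi_r$ is a disjunction over the sequences $t_1,\dots,t_h$, the last state, and the ways of assigning these factors to the parts. The remaining parts get the empty label. The test quantifies existentially over the counter values between the parts, and checks the initial and final configurations and each part in turn:
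\begin{itemize}
\item For a transition $t_j$, it checks the effect directly and the label by the letter counts.
\item A part from $p$ to $q$ with label $u$ in a reading component leads from $v$ to $v'$ exactly when $\alpha_{p,q}(u)=(1,a,b)$ with $v\geq a$ and $v'=v-a+b$.
\item A part in a silent component must have empty label. It has the form $c^n\pi$ for fixed paths $c$ and $\pi$. For $n\geq1$, the path $c^n$ can be fired from $v$ exactly when $c$ can be fired from both $v$ and $v+(n-1)\eff(c)$.
\end{itemize}
All these conditions are Presburger formulas. \qed

\subsection{Definable functions and predicates}
Fix a profile map. Consider a function $g$ that assigns to a word $w$ and a tuple $\bar i$ of its points another tuple of its points, both tuples being of fixed length. We call $g$ \emph{definable} if there is a test $\psi(w,\bar i,\bar j,\bar h)$ such that, for all $w$ and $\bar i$, exactly one pair $(\bar j,\bar h)$ satisfies $\psi$, and this pair has $\bar j=g(w,\bar i)$. We call $\bar h$ the \emph{auxiliary points}. A predicate is \emph{definable} if it has the form $\theta(w,\bar i,g(w,\bar i))$ for a test $\theta$ and a definable $g$.

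Sorting a tuple, minimum, maximum and the truncated predecessor are definable. Definable functions are closed under tupling, composition and case distinction on definable predicates. Definable predicates are closed under Boolean operations, including negation, and under substitution of definable functions. In each case one takes as auxiliary points the values and the auxiliary points of all the functions involved. These exist and are unique, because the functions are total. We need one more operation.

\begin{lem}\label{lem:threshold}
Let $\Pi(w,\bar i,b)$ be a definable predicate which is monotone in $b$: if it holds for a point $b$, then it holds for all later points. Then the function that returns the least $b$ satisfying $\Pi$, or $|w|$ if there is none, is definable.
\end{lem}

\begin{proof}
As auxiliary points take $b'=\max(b-1,0)$ and the points needed to evaluate $\Pi$ at $b$ and at $b'$. They are uniquely determined by $w$, $\bar i$ and $b$. The test checks that $\Pi$ holds at $b$ or $b=|w|$, and that $\Pi$ fails at $b'$ or $b=0$. By monotonicity, only the required $b$ passes.
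\end{proof}

\begin{lem}\label{lem:to-vass}
For a definable predicate $\theta(w,g(w))$ with no point arguments, one can construct an unambiguous singleton-VASS recognising the words that satisfy it.
\end{lem}

\begin{proof}
Let the test $\psi$ define $g$, and let $r$ be the total number of its point arguments. Run $r+1$ copies of $C$ one after another, on disjoint counters. By (P2), the runs over $w$ that complete all the copies with all work counters zero correspond bijectively to the factorisations $w=u_0\cdots u_r$. The output counters then hold $\alpha(u_0),\dots,\alpha(u_r)$.

Accept such a run if the $r$ cut points, taken in some order, form a tuple $(\bar j,\bar h)$ that satisfies $\psi$ and $\theta(w,\bar j)$. By (P1) this is a semilinear condition. Exactly one tuple satisfies $\psi$, so at most one factorisation is accepted. Finally, apply Lemma~\ref{lem:singleton}.
\end{proof}

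\section{Boundedly-ambiguous VASS}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Fix a $k$-ambiguous VASS $V$, the objects given by Lemma~\ref{lem:witness}, and $K=k+1$. Our aim is to define a bounded tuple of points that contains all witnesses of a word.

A \emph{marking} of $w$ with $s$ pieces is a tuple $M$ of points $0=M_0\leq M_1\leq\dots\leq M_s=|w|$. Its $j$-th \emph{piece} is $[M_{j-1},M_j]$. We also write $M$ for the set of these points. The next lemma refines a marking so that it makes progress on every witness at once.

\begin{lem}\label{lem:refine}
For each $s\geq1$ one can compute a number $s'$, depending only on $s$ and $k$, and a definable function with the following property. It maps a word $w$ and a marking $M$ with $s$ pieces to a marking $M'\supseteq M$ with $s'$ pieces. For every witness $S\not\subseteq M$ of $w$, there are $x\leq y$ in $S$ such that $[x,y]$ contains a point of $M'$ but no point of $M$.
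\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the marking $(0,|w|)$ and apply Lemma~\ref{lem:refine} $m^2$ times. The resulting marking $M(w)$ is a definable function of $w$.

Let $S$ be a witness of $w$. Count the pairs $x\leq y$ in $S$ for which $[x,y]$ contains no point of the current marking. There are at most $m^2$ of them, and there are none exactly when $S$ is contained in the marking. Until that happens, their number drops in every round. Hence $S\subseteq M(w)$.

It follows that $w\in L(V)$ if and only if some subset of $M(w)$ is a witness. This is a test on $w$ and $M(w)$, and so is its negation. Lemma~\ref{lem:to-vass} gives the two required VASS.
\end{proof}

To prove Lemma~\ref{lem:refine} we need some vocabulary. Fix $s$, and consider a word $w$ with a marking $M$ with $s$ pieces.
\begin{itemize}
\item A \emph{window} on the $j$-th piece is an interval $[a,b]$ with $M_{j-1}\leq a\leq b\leq M_j$. Its \emph{content} is $w(a,b)$, and its \emph{margins} are $w(M_{j-1},a)$ and $w(b,M_j)$. A point $x$ is \emph{strictly inside} it if $a<x<b$.
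\item A \emph{frame} $I=(I_1,\dots,I_s)$ consists of one window on each piece. Its \emph{profile} is the vector in $\N^{3sD}$ that lists the profiles of all the contents and margins. This vector determines the points of $M$ and of $I$. We write $I\subseteq I'$ if $I_j\subseteq I'_j$ for all $j$.
\item Windows $[a,b]$ and $[a',b']$ are \emph{apart} if $b\leq a'$ or $b'\leq a$. Two frames are apart if their windows are apart on every piece. Note that a window $[a,a]$ is apart from itself.
\item A frame \emph{catches} a set $S$ of points if $S\not\subseteq M$ and every point of $S\setminus M$ is strictly inside one of its windows.
\end{itemize}

\begin{lem}\label{lem:frames}
One can compute a semilinear set $P\subseteq\N^{3sD}$ such that the following holds for every word and every marking with $s$ pieces.
\begin{enumerate}
\item[(a)] If a frame catches a witness, then its profile is in $P$.
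\item[(b)] If $I\subseteq I'$ and the profile of $I$ is in $P$, then so is the profile of $I'$.
\item[(c)] There is no sequence of $K$ pairwise apart frames with profiles in $P$.
\end{enumerate}
\end{lem}

We prove Lemma~\ref{lem:frames} in Section~\ref{sec:frames}, and derive Lemma~\ref{lem:refine} from it in Section~\ref{sec:refine}.

\subsection{Proof of Lemma~\ref{lem:frames}}\label{sec:frames}
We first find a VASS set with properties (a)--(c), and then enlarge it to a semilinear one.

We often replace a factor by a word with the same profile. By (P1), this preserves the length of the word and the profile of every factor that contains the replaced one or does not overlap it. We also use the following observation.

\medskip\noindent
$(*)$ \emph{Suppose that a frame $I$ has the same profile and the same contents in $w$ and in $w'$. If $I$ catches a witness $S$ of $w$, then $S$ is a witness of $w'$.}

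\medskip\noindent
Indeed, a factor between two points of $S\cup\{0,|w|\}$ is a concatenation of whole margins and of factors of contents. It therefore has the same profile in both words.

Let $X$ be the set of profiles of frames that catch a witness, taken over all words and markings. For $x,y\in\N^{3sD}$, write $x\preceq y$ if $x=y$ or some marked word has frames $I\subseteq I'$ with profiles $x$ and $y$. Both $X$ and $\preceq$ are VASS sets. In each case we ask for a word with boundedly many points that satisfy a test. So it suffices to quantify existentially over the profiles of the consecutive factors between these points, which range independently over the VASS set $\alpha(\Sigma^*)$.

\para{The relation $\preceq$ is transitive}
Let $I\subseteq I'$ have profiles $x,y$ in $w$, and let $I'\subseteq I''$ have profiles $y,z$ in $w'$. We may use the same names for the marking and for $I'$ in both words, since $y$ determines their points. Copy the contents of $I'$ from $w$ into $w'$. In the new word, $I''$ still has profile $z$. The frame $I$ has the same contents as in $w$. Each of its margins consists of a margin of $I'$, which has the same profile as in $w$, and of a factor copied from $w$. So $I$ has profile $x$, and $x\preceq z$.

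\para{The set $X$ is upward-closed}
Let $I\subseteq I'$ have profiles $x,y$ in $w$, where $x\in X$. There is a word $w'$ in which $I$ has profile $x$ and catches a witness $S$. Copy the contents of $I$ from $w'$ into $w$. By $(*)$, the set $S$ is a witness of the new word. The frame $I'$ catches $S$ and still has profile $y$. Hence $y\in X$.

\para{There are no $K$ apart frames in $X$}
Call a sequence of sets $X_1,\dots,X_K$ \emph{compatible} if some marked word has pairwise apart frames $I^1,\dots,I^K$ such that the profile of $I^t$ is in $X_t$ for each $t$. We claim that $X,\dots,X$ is not compatible.

Suppose that $w$ has such frames. For each $t$ there is a word $w_t$ in which $I^t$ has the same profile as in $w$ and catches a witness $S_t$. Obtain $w'$ from $w$ by copying, for all $t$, the contents of $I^t$ from $w_t$. This is possible because the windows do not overlap. The windows of the other frames lie within the margins of $I^t$, so $I^t$ has the same profile and the same contents in $w'$ as in $w_t$. By $(*)$, each $S_t$ is a witness of $w'$.

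The set $S_t$ has a point strictly inside a window of $I^t$. This point is not in $M$ and is not strictly inside any window of another frame. So it belongs to no other $S_{t'}$. Thus $w'$ has $k+1$ distinct witnesses, contradicting Lemma~\ref{lem:witness}.

\para{Passing to a semilinear set}
For $t=1,\dots,K$ we compute an upward-closed semilinear set $P_t\supseteq X$ such that $P_1,\dots,P_t,X,\dots,X$ is not compatible. Given $P_1,\dots,P_{t-1}$, let $Y$ be the set of vectors $y$ for which
\[
P_1,\dots,P_{t-1},\{y\},X,\dots,X
\]
is compatible. By the same reasoning as for $X$ and $\preceq$, it is a VASS set. It is disjoint from $X$, by the claim above if $t=1$ and by the previous step otherwise. Lemma~\ref{lem:separator} gives an upward-closed semilinear $P_t\supseteq X$ disjoint from $Y$, as needed.

Finally, put $P=P_1\cap\dots\cap P_K$. It contains $X$, it is upward-closed, and $P,\dots,P$ is not compatible. These are properties (a), (b) and (c). \qed

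\subsection{Proof of Lemma~\ref{lem:refine}}\label{sec:refine}
We pierce the frames with profile in $P$ one piece at a time. On each piece we use a greedy sweep from left to right, which makes the piercing points canonical.

Fix $w$ and $M$. A \emph{partial frame} of length $j\in[0,s]$ is a tuple $I=(I_1,\dots,I_j)$ of windows on the first $j$ pieces. We define when it is \emph{large} by downward induction on $j$.
\begin{itemize}
\item For $j=s$, it is large if its profile is in $P$.
\item For $j<s$, it is large if there are windows $J^1,\dots,J^K$ on piece $j+1$, each ending no later than the next one begins, such that $(I,J^t)$ is large for every $t$.
\end{itemize}
Otherwise $I$ is \emph{small}. By Lemma~\ref{lem:frames}(b) and induction, a large partial frame stays large when its windows are enlarged.

\para{The empty partial frame is small}
Suppose that it is large. For $j=0,\dots,s$ we find $K$ large partial frames of length $j$ that are pairwise apart on the first $j$ pieces. For $j=s$ this contradicts Lemma~\ref{lem:frames}(c).

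For $j=0$ take $K$ copies of the empty partial frame. Given the partial frames of length $j<s$, each has its own sequence of $K$ windows on piece $j+1$. In step $t=1,\dots,K$, choose among the partial frames not yet extended one whose $t$-th window ends first, and extend it by that window. The window used in step $t$ ends no later than the $t$-th window of the partial frame chosen in step $t+1$. So it ends no later than the window used in step $t+1$ begins. Hence the new windows are pairwise apart.

\para{The greedy sweep}
Let $I$ be a partial frame of length $j<s$. Put $b_0=M_j$. For $t=1,\dots,K$, let $b_t$ be the least $b\in[b_{t-1},M_{j+1}]$ such that $(I,[b_{t-1},b])$ is large. If there is no such $b$, put $b_t=M_{j+1}$ and say that step $t$ \emph{fails}.

We claim that $I$ is large if and only if no step fails. If none fails, the windows $[b_{t-1},b_t]$ show that $I$ is large. Conversely, let $J^1,\dots,J^K$ show that $I$ is large, and let $e_t$ be the right end of $J^t$. By induction on $t$, the window $[b_{t-1},e_t]$ contains $J^t$. So step $t$ does not fail, and $b_t\leq e_t$.

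Next we show, by downward induction on $j$, that largeness is a definable predicate of $w$, $M$ and $I$, and that $b_1,\dots,b_K$ are definable functions of them. We regard largeness as false if the arguments do not form a marking and a partial frame. For $j=s$ it is a test. For $j<s$, consider the predicate
\[
a\leq b\quad\text{and}\quad\bigl(I,[a,\min(b,M_{j+1})]\bigr)\text{ is large}.
\]
It is definable by the induction hypothesis, and it is monotone in $b$. Apply Lemma~\ref{lem:threshold} with $a=b_{t-1}$ and take the minimum of the result and $M_{j+1}$. This defines $b_t$. Step $t$ fails exactly when $(I,[b_{t-1},b_t])$ is small, which is a definable predicate. By the claim, largeness of $I$ is definable too.

\para{The new marking}
Let $I$ be a small partial frame of length $j<s$. If step $t$ of its sweep does not fail, then $b_t>b_{t-1}$. Otherwise $K$ copies of the window $[b_t,b_t]$ would make $I$ large. So we can define windows
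\[
J_t=\begin{cases}
[b_{t-1},\,b_t-1] & \text{if step $t$ does not fail,}\\
[b_{t-1},\,M_{j+1}] & \text{if step $t$ fails.}
\end{cases}
\]
We call $(I,J_1),\dots,(I,J_K)$ the \emph{children} of $I$. By the choice of $b_t$ they are all small. Since some step fails, every point of piece $j+1$ lies in some $J_t$. Consequently, if an interval within this piece contains no end of any $J_t$, then all its points are strictly inside a single $J_t$.

Starting from the empty partial frame and taking children repeatedly, we get a $K$-ary tree of depth $s$ that consists of small partial frames. Let $M'$ be the sorted tuple of the points of $M$ and of the two ends of the last window of each non-root node. It is a definable function of $w$ and $M$, and it has $s'=s+2(K+\dots+K^s)$ pieces.

Suppose that some witness $S\not\subseteq M$ violates the conclusion of the lemma. For each $j$, let $H_j$ be the smallest interval that contains all points of $S$ strictly inside the $j$-th piece; it may be empty. A nonempty $H_j$ has both ends in $S$ and contains no point of $M$. By our assumption it contains no point of $M'$ either. We can therefore descend the tree, choosing at depth $j$ a child whose last window has all of $H_j$ strictly inside. The leaf that we reach is a frame that catches $S$. By Lemma~\ref{lem:frames}(a) it is large. But all nodes of the tree are small, a contradiction. \qed

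\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
By Theorem~\ref{thm:main}, construct a VASS for the complement of $L(V_2)$. Its product with $V_1$ recognises $L(V_1)\setminus L(V_2)$, and we check this product for emptiness.

For the time bound, let $W$ be the system built from $V_2$ in the proof of Lemma~\ref{lem:witness}. It is computed in time $F_{O(d)}(|V_2|)$. Put $N=|V_1|+k+|W|$. The following quantities are bounded by $g(N)$, for a fixed primitive recursive function $g$:
\begin{itemize}
\item $D$, $m$, the size of $C$, and the size of the tests $\varphi_r$;
\item the number of pieces in each of the $m^2$ rounds, and the number of point arguments of every test that we build;
\item the number of counters of every VASS that we build, including the final product;
\item the number of applications of Theorem~\ref{thm:approx}, which is at most $2K(3sD+1)$ in a round with $s$ pieces.
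\end{itemize}
The reason is that none of them depends on the sizes of the semilinear sets computed along the way. These sizes affect only the lengths of formulas and the states and transitions of the VASS, since a semilinear set needs no more counters than it has coordinates.

So, after enlarging $g$, the computation consists of at most $g(N)$ stages. Each stage is an elementary computation, an application of Theorem~\ref{thm:approx}, or the final emptiness check. On data of size $n$ it takes time at most $F_{g(N)}(n+g(N))$. Iterating this bound $g(N)$ times gives at most $F_\omega(p(N))$ for a primitive recursive $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
For fixed $d$ the function $F_{O(d)}$ is primitive recursive, so Theorem~\ref{thm:inclusion} places inclusion in \ack. Universality reduces to equivalence, and equivalence to two inclusions. Hardness follows from Theorem~\ref{thm:lower}(b).
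\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boolean}]
The union of two unambiguous VASS is $2$-ambiguous, so Theorem~\ref{thm:main} gives closure under union as well as under complement. A language is regular if and only if some regular language separates it from its complement. For two languages of singleton-VASS, Keskin and Meyer~\cite{KM24} proved that the existence of a regular separator is decidable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parikh}]
Let $V$ be a Parikh automaton. In the proof of Lemma~\ref{lem:witness}, all $\eps$-transitions and negative effects of $W$ come from the part added by Lemma~\ref{lem:singleton}, from which no letter can be read any more. Such transitions do not occur inside reading components. Hence every path in a reading component has $\need(\pi)=0$, and $C$ only has to add up effects. It uses no work counters, no decrements and no cycles of $\eps$-transitions.

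The same is then true of the unambiguous VASS built in Lemma~\ref{lem:to-vass}, if we keep its semilinear acceptance condition and omit the last application of Lemma~\ref{lem:singleton}. Merge each sequence of $\eps$-transitions into the following letter transition, or into the preceding one at the end of the word. Treat the empty word by a fresh initial state. This preserves the language and creates no new accepting runs, so the result is an unambiguous Parikh automaton. Closure under union follows as in Corollary~\ref{cor:boolean}.
\end{proof}

\section{Future research}\label{sec:future}

\para{Complexity in unbounded dimension}
We do not know whether inclusion in an unambiguous VASS is in \ack{} when the dimension is not fixed. The second application of the Ackermann function has one source: the number of coordinates of a profile grows with the size of the KLM decomposition. By Theorem~\ref{thm:inclusion} and the hardness results, the problem lies between \ack{} and time $F_\omega(p(F_\omega(p(n))))$, with $p$ primitive recursive.

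\para{Avoiding $\eps$-transitions}
Our complement uses cycles of $\eps$-transitions to guess profiles and to check the final semilinear condition. Corollary~\ref{cor:parikh} avoids them for Parikh automata. We leave open whether the complement of an unambiguous singleton-VASS without $\eps$-transitions is always recognised by a system of the same kind.

\para{Between bounded and linear ambiguity}
Inclusion is decidable for every constant bound on the number of accepting runs, and undecidable for a linear bound. It is natural to ask which rates of growth in between can occur, and whether inclusion is decidable for any of them.

\end{document}
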